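\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb C}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\calH}{\mathcal H}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\inner}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title{Sharp pseudospectral estimates for Berezin--Toeplitz operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

A non-normal matrix $Q$ can have approximate eigenvectors, or pseudomodes, for numbers $\lambda$ far from its spectrum. The best accuracy they can reach is the smallest singular value
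\[
\sigma_1(Q-\lambda)=\min_{\norm u=1}\norm{(Q-\lambda)u},
\]
whose sublevel sets are the pseudospectra of $Q$. For a semiclassical operator with symbol $f$, pseudomodes for $\lambda=f(x_0)$ are produced by H\"ormander's condition
\begin{equation}\label{hor}
\{\Re f,\Im f\}(x_0)<0 .
\end{equation}
This was found by Davies \cite{Dav} and Zworski \cite{Z}. For pseudodifferential operators the error is $O(h^\infty)$ when the symbol is smooth and exponentially small when it is analytic \cite{DSZ}. Trefethen and Chapman \cite{TC} obtained exponentially small errors for twisted Toeplitz matrices with rough coefficients, under an additional global hypothesis.

\medskip
Borthwick and Uribe \cite{BU} treated Berezin--Toeplitz operators with smooth symbols on compact K\"ahler manifolds, where $h=1/N$. Their main theorem has three parts. The number $\sigma_1(T_f-\lambda)$ is the distance from $\lambda$ to the image of $f$, up to $O(N^{-1/2})$. Condition (\ref{hor}) gives pseudomodes at $x_0$ with error $O(N^{-\infty})$. The opposite sign excludes them. They predicted exponential accuracy for analytic symbols, and left non-smooth symbols as a harder open problem.

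An analytic Toeplitz calculus has since been built \cite{D1,RSV} and applied to non-self-adjoint spectra \cite{DL,Re}. Exponentially small singular values of the $\overline\partial$ operator have been counted \cite{HSV}. For rough symbols there are decay estimates for eigenfunctions in the self-adjoint case \cite{D2}, and Weyl laws under random perturbations \cite{No}; see also \cite{KS} for pseudomodes of Schr\"odinger operators with rough potentials. As far as we know, however, the theorem of \cite{BU} has remained the best general result for non-analytic Berezin--Toeplitz operators.

\medskip
Here we determine the optimal error terms in that theorem and extend it to non-smooth symbols. The error $N^{-1/2}$ becomes $N^{-2/3}$. Under H\"ormander's condition, a \emph{Lipschitz} symbol already has pseudomodes with error $\exp(-c\sqrt{N\log N})$. For smooth symbols $c$ can be taken arbitrarily large. For Gevrey symbols of order $s\ge1$ the error is $\exp(-cN^{s/(2s-1)})$. None of these rates can be improved. The endpoint $s=1$ is the expected Toeplitz counterpart of \cite{DSZ}.

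The scales $\sqrt{N\log N}$ and $N^{s/(2s-1)}$ were found by Christ \cite{C1,C2} and Hezari--Xu \cite{HX} in a different problem, the off-diagonal decay of Bergman kernels of non-analytic metrics. We use their upper bounds. In our lower bounds the metric is flat, and the obstruction comes from the symbol.

\medskip
Our results have some limits. We do not find the best constants $c$, our lower bounds for pseudomodes hold along a subsequence of $N$, and the Gevrey statement assumes an analytic metric. Below Lipschitz regularity we treat only one degree of freedom, and there we do not claim that our rate is optimal.

\subsection{The main results}

Let $X$ be a compact connected K\"ahler manifold of complex dimension $n$, quantized by a holomorphic Hermitian line bundle $L$. If $e$ is a local holomorphic frame and $|e|^2=e^{-\Phi}$, the K\"ahler form is $\omega=i\partial\overline\partial\Phi$. We use the measure $\mu=\omega^n/n!$ and the Poisson bracket given by $\{a,b\}\,\omega^n=n\,da\wedge db\wedge\omega^{n-1}$, and we put
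\[
B_f=\{\Re f,\Im f\}.
\]
Let $\Pi$ be the orthogonal projection of $L^2(X,L^{\otimes N})$ onto the space $\calH_N$ of holomorphic sections. For $g\in L^\infty(X)$ let $T_gu=\Pi(gu)$, $u\in\calH_N$. We study
\[
T=T_{f_N},\qquad f_N=f+N^{-1}h_N,
\]
where $f\in L^\infty(X)$ and the sequence $h_N$ is bounded in $L^\infty(X)$. When $f$ is assumed to be $C^\infty$ or Gevrey near a point, $h_N$ is assumed to be bounded in the same class there. This includes all the operators of \cite[Theorem 1.1]{BU}. The Gevrey class $G^s$ is defined by $|\partial^\alpha f|\le C^{1+|\alpha|}\alpha!^s$, so $G^1$ is the analytic class.

We look for subspaces of $\calH_N$ all of whose elements satisfy
\begin{equation}\label{mode}
\norm{(T-\lambda)u}+\norm u_{L^2(X\setminus U)}\le e^{-\rho_N}\norm u .
\end{equation}

\begin{theorem}\label{I}
Let $T$ be as above.

\noindent{\bf 0.} If $f\in C^{1,1}(X)$, then, uniformly in $\lambda\in\bbC$,
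\[
\sigma_1(T-\lambda)=\dist(\lambda,f(X))+O(N^{-2/3}).
\]

\noindent{\bf 1.} Suppose that, near $x_0$, $f$ is Lipschitz and $B_f\le-b_0<0$ almost everywhere. Let $\lambda=f(x_0)$ and let $U$ be a neighborhood of $x_0$. Then there is $c>0$ such that, for large $N$, (\ref{mode}) holds on a subspace of dimension at least $cN^{n-1}$, with
\begin{itemize}
\item[(a)] $\rho_N=c\sqrt{N\log N}$ in general;
\item[(b)] $\rho_N=A\sqrt{N\log N}$ for any fixed $A$, if $f$ is $C^\infty$ near $x_0$;
\item[(c)] $\rho_N=cN^{s/(2s-1)}$, if $f$ is $G^s$ near $x_0$, $s\ge1$, and $\omega$ is real-analytic.
\end{itemize}

\noindent{\bf 2.} Suppose that $f$ is $C^1$ near $x_0$ and $B_f(x_0)>0$. If $\lambda\in\bbC$ and $u_N\in\calH_N$ are unit vectors with $\norm{(T-\lambda)u_N}=O(N^{-\infty})$, then $\norm{u_N}_{L^2(U)}=O(N^{-\infty})$ for some neighborhood $U$ of $x_0$.
\end{theorem}

For $C^1$ symbols the hypothesis of Part 1 is exactly (\ref{hor}). Letting $U$ shrink slowly with $N$ gives pseudomodes with microsupport $\{x_0\}$. This costs nothing in (b). In (a) and (c) it replaces $c$ by a sequence tending to zero as slowly as we wish.

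With one degree of freedom, measurable symbols are allowed.

\begin{theorem}\label{II}
Let $n=1$ and $f\in L^\infty(X)$. In each of the following cases there is $c>0$ such that, for large $N$, (\ref{mode}) holds with $\rho_N=c\sqrt N$ on a subspace of dimension $m$.
\begin{enumerate}
\item $f$ is differentiable at the single point $x_0$ and satisfies (\ref{hor}); $\lambda=f(x_0)$, $U$ is a neighborhood of $x_0$, and $m=1$.
\item $U$ is a neighborhood of a closed coordinate disc $D$, $f$ is continuous near $\partial D$, and on $\partial D$ the function $f-\lambda$ has no zeros and has winding number $-m<0$.
\end{enumerate}
\end{theorem}

The exponent $2/3$ in Part 0 is optimal by an example in \cite{BU}; see \S\ref{sphere}. The rates in Part 1 are optimal in every dimension:

\begin{theorem}\label{III}
Let $X$ be the flat torus $(\bbC/(\bbZ+i\bbZ))^n$. In each of the following cases there is an $N$-independent symbol $f$ that satisfies (\ref{hor}) at one of its zeros, while $\sigma_1(T_f)\ge e^{-\rho_N}$ for infinitely many $N$:
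\begin{itemize}
\item[(a)] $f\in C^l$, for any given integer $l\ge1$, and $\rho_N=C\sqrt{N\log N}$;
\item[(b)] $f\in C^\infty$ and $\rho_N=A_N\sqrt{N\log N}$, for any given positive sequence $A_N\to\infty$;
\item[(c)] $f\in G^s$, for any given $s\ge1$, and $\rho_N=CN^{s/(2s-1)}$.
\end{itemize}
\end{theorem}

Section 2 sets up exponential weights. Theorems \ref{I} and \ref{II} are proved in \S3, and Theorem \ref{III} in \S4. In \S5 we show that, for a Lipschitz symbol, Part 1(a) holds at almost every point satisfying (\ref{hor}). One technical estimate is proved in the Appendix.

\section{Preliminaries}

\subsection{Setup and strategy}

Throughout, $N$ is large, and $c,C$ are positive constants independent of $N$ which may change from line to line. We write $d(x,y)$ for the distance on $X$, and $\norm\cdot_1$, $\norm\cdot_2$ for the trace and Hilbert--Schmidt norms of operators.

We use three known facts. The first is the bound of Christ \cite{C2}, in the form given in \cite[Theorem 1.1 and Corollary 1.4]{HX}:
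\begin{equation}\label{decay}
|\Pi(x,y)|\le CN^n\exp\big(-cN\,d(x,y)\min\{d(x,y),r\}\big).
\end{equation}
Here $c,C$ depend only on $X$ and $L$. One may take $r=A\sqrt{\log N/N}$ for any $A$, once $N\ge N(A)$. If $\omega$ is analytic, $r$ is arbitrary. The other two facts are that, for $g\in L^\infty$ and smooth $a,b$,
\begin{equation}\label{calc}
\begin{gathered}
\tr T_g=\Big(\frac N{2\pi}\Big)^n\int g\,d\mu+O(N^{n-1}),\\
[T_a,T_b]=\frac1{iN}T_{\{a,b\}}+O(N^{-2});
\end{gathered}
\end{equation}
see \cite{BMS,Ch}. In particular $\dim\calH_N=O(N^n)$.

Let $\phi$ be real with Lipschitz constant $\ell$, and let $t=O(\sqrt{N\log N})$. Taking $A$ large in (\ref{decay}) and completing the square, we get
\[
|\Pi(x,y)|\,e^{\ell|t|d(x,y)}\le CN^ne^{C\ell^2t^2/N}e^{-c\sqrt N d(x,y)}.
\]
Schur's test then gives, with $C$ depending only on $X$ and $L$,
\begin{equation}\label{schur}
\begin{gathered}
\norm{e^{-t\phi}\Pi e^{t\phi}}\le Ce^{C\ell^2t^2/N},\\
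\norm{e^{-t\phi}[\Pi,g]e^{t\phi}}\le CN^{-1/2}\Lip(g)\,e^{C\ell^2t^2/N}.
\end{gathered}
\end{equation}
Since $T_{ab}-T_aT_b=\Pi a(1-\Pi)b\,\Pi$, the case $t=0$ yields (compare \cite{BMMP})
\begin{equation}\label{prod}
\norm{T_aT_b-T_{ab}}\le CN^{-1}\Lip(a)\Lip(b).
\end{equation}

A Lipschitz symbol does not allow a WKB construction, so we obtain the pseudomodes from a determinant. Conjugation by an exponential weight of strength $\tau$ does not change $\det T$. We show that it lowers the logarithm of a regularized determinant by $c\tau N^{n-1}$. The difference must be made up by the singular values below the regularization threshold. Essentially only $O(N^{n-1})$ of them contribute, so a positive proportion of these are $O(e^{-c\tau})$.

The use of weights to lower a bound on a determinant comes from Melin and Sj\"ostrand \cite{MS}, who worked with analytic pseudodifferential operators. The functional $J$ in (\ref{J}) is essentially the first variation computed there. Regularized determinants and counts of small singular values are basic tools in \cite{HS,Vo,Ol}. Weights of strength $\sqrt N$ were applied to Toeplitz operators in \cite{Ko,D2}.

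\subsection{Exponential weights}

Fix a smooth function $\phi\ge0$. We say that a symbol $g$ is \emph{$(\tau,\eta)$-admissible} if
\begin{equation}\label{adm}
\norm{e^{-t\phi}(gu-T_gu)}\le\eta\,\norm{e^{-t\phi}u}
\qquad(u\in\calH_N,\ 0\le t\le\tau).
\end{equation}
Regularity beyond Lipschitz enters the proof of Part 1 only through the next statement.

\begin{proposition}\label{W}
Let $g_N=g+O(1/N)$ in $L^\infty(X)$, with $g$ Lipschitz. Then $g_N$ is $(\tau,\eta)$-admissible for large $N$ in each of the following cases.
\begin{itemize}
\item[(a)] $\tau=\alpha\sqrt{N\log N}$ with $\alpha>0$ small, and $\eta=N^{-1/3}$.
\item[(b)] $g_N$ is bounded in $C^\infty$ near $\supp\phi$, $\tau=A\sqrt{N\log N}$ with any $A\ge1$, and $\eta=N^{-1/3}$.
\item[(c)] $\omega$ is analytic, $g_N$ is bounded in $G^s$ near $\supp\phi$, $\tau=\alpha N^{s/(2s-1)}$ with $\alpha>0$ small, and $\eta=C\tau/N$ with $C$ independent of $\alpha$.
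\end{itemize}
\end{proposition}

Case (a) follows at once from (\ref{schur}). Cases (b) and (c) are proved in the Appendix.

We now transfer the weight to $\calH_N$. Put
\begin{equation}\label{H}
W=T_{e^{-2\tau\phi}},\qquad H=-\frac1{2\tau}\log W,\qquad P_t=e^{-tH}Te^{tH}.
\end{equation}
Then $0\le H\le\max\phi$, and $\frac d{dt}P_t=-[H,P_t]$.

\begin{lemma}\label{conj}
\begin{enumerate}
\item If $f_N$ and $\overline{f_N}$ are $(\tau,\eta)$-admissible, then
\[
\norm{[H,P_t]}\le C\eta/\tau,\qquad \norm{P_t-T}\le C\eta\qquad(0\le t\le\tau/2),
\]
with an absolute constant $C$.
\item If a real function $\phi'$ is $(\tau,\eta)$-admissible, then
\[
\norm{H-T_\phi}\le\eta+2\norm{\phi-\phi'}_\infty.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $u,v\in\calH_N$. By (\ref{adm}), each of $\inner{WTu}v$ and $\inner{Wu}{T^*v}$ differs from $\inner{e^{-2\tau\phi}f_Nu}v$ by at most $\eta\norm{W^{1/2}u}\norm{W^{1/2}v}$. Hence
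\[
Y=W^{-1/2}[W,T]W^{-1/2}=P_\tau-P_{-\tau}
\]
has norm at most $2\eta$.

We recover $[H,P_t]$ from $Y$ by a device from the theory of operator means \cite{HK}. Work in an eigenbasis of $H$, and let $\xi$ be the $j$th eigenvalue minus the $k$th. The $(j,k)$ entries of $Y$ and $[H,P_t]$ are $-2\sinh(\tau\xi)T_{jk}$ and $\xi e^{-t\xi}T_{jk}$. For $0\le a\le1/2$ the functions $\xi e^{-a\xi}/(2\sinh\xi)$ form a bounded subset of the Schwartz space. They can therefore be written as $\int m_a(s)e^{is\xi}\,ds$ with $\int|m_a|\le C$. It follows that
\[
[H,P_t]=-\frac1\tau\int m_{t/\tau}(s)\,e^{is\tau H}Ye^{-is\tau H}\,ds .
\]
This gives the first bound, and integration in $t$ gives the second.

(2) Let $\eta'=\eta+\norm{\phi-\phi'}_\infty$ and $u_t=e^{tT_{\phi'}}u$. By (\ref{adm}),
\[
\Big|\frac d{dt}\norm{e^{-t\phi}u_t}^2\Big|
=2\big|\Re\inner{e^{-2t\phi}(T_{\phi'}-\phi)u_t}{u_t}\big|\le2\eta'\norm{e^{-t\phi}u_t}^2 .
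\]
Integrating over $[0,\tau]$ gives $e^{-2\tau(T_{\phi'}+\eta')}\le W\le e^{-2\tau(T_{\phi'}-\eta')}$. The logarithm is operator monotone, so $\norm{H-T_{\phi'}}\le\eta'$.
\end{proof}

\section{Proofs}

\subsection{Proof of Theorem \ref{I}}

\subsubsection{Part 0}
We may assume $h_N=0$. Put $\varepsilon=N^{-1/3}$ and $\delta=\dist(\lambda,f(X))$.

For the lower bound, cover $X$ with bounded overlap by coordinate balls of radius $\varepsilon$, and take a subordinate partition of unity $\chi_j$ with gradients $O(1/\varepsilon)$. On the $j$th ball, $f-\lambda$ is within $C\varepsilon^2$ of an affine function. The image of the ball under that function is convex and lies at distance at least $\delta-C\varepsilon^2$ from $0$. So there is $q_j\in\bbC$ with $|q_j|\le1$ and $\Re(q_j(f-\lambda))\ge\delta-2C\varepsilon^2$ on the ball; if $\delta\le C\varepsilon^2$, take $q_j=0$. The function $q=\sum q_j\chi_j$ satisfies $|q|\le1$ and $\Lip(q)\le C/\varepsilon$. By (\ref{prod}), for a unit vector $u$,
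\[
\norm{(T-\lambda)u}\ge\Re\inner{T_q(T-\lambda)u}u\ge\delta-C\varepsilon^2-\frac C{N\varepsilon}=\delta-2CN^{-2/3}.
\]

For the upper bound it suffices to treat $\lambda=f(x_0)$, uniformly in $x_0$, since $\sigma_1(T-\lambda)$ is $1$-Lipschitz in $\lambda$. Choose K\"ahler normal coordinates and a frame at $x_0$, so that $\Phi=|z|^2+O(|z|^4)$ and $\partial\Phi=\overline z+O(|z|^3)$. Write
\[
f-\lambda=a\cdot z+b\cdot\overline z+O(|z|^2).
\]
A square matrix and its adjoint have the same singular values. Replacing $f$ by $\overline f$ if necessary, we may therefore assume $|a|\le|b|$.

There is a complex symmetric matrix $M$ with $\norm M\le1$ and $Mb=a$. This is clear if $b=0$ or $n=1$. Otherwise a unitary change of coordinates arranges $b=(|b|,0,\dots,0)$ and $a=(a_1,a_2,0,\dots,0)$ with $a_2$ real, and we take
\[
M=\frac1{|b|}\begin{pmatrix}a_1&a_2\\a_2&-\overline{a_1}\end{pmatrix}\oplus0 .
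\]
Let $\chi\in C_0^\infty(\bbC^n)$ equal $1$ near $0$, and consider the section
\[
w=\chi(N^{1/4}z)\exp\big(-\tfrac N2(1-\varepsilon)\,z\cdot Mz\big)\,e^{\otimes N}.
\]
On its support $N\Phi=N|z|^2+O(1)$. Apart from the cutoff, $|w|^2$ is thus comparable to a centered Gaussian with covariance $O((N\varepsilon)^{-1})=O(\varepsilon^2)$. Hence $\norm{|z|^kw}\le C_k\varepsilon^k\norm w$, and all terms containing a derivative of the cutoff are $O(N^{-\infty})\norm w$. In particular, H\"ormander's estimate $\norm{w-\Pi w}\le C\norm{\overline\partial w}$ gives $\Pi w=w+O(N^{-\infty})\norm w$.

Pair with a holomorphic section and integrate by parts, using $\partial\Phi\,e^{-N\Phi}=-N^{-1}\partial e^{-N\Phi}$. This gives
\[
\Pi\big((b\cdot\partial\Phi)w\big)=-(1-\varepsilon)\,\Pi\big((a\cdot z)w\big)+O(N^{-1})\norm w .
\]
Therefore $\Pi((f-\lambda)w)=\varepsilon\,\Pi((a\cdot z)w)+O(\varepsilon^2)\norm w=O(\varepsilon^2)\norm w$. The vector $\Pi w$ proves the upper bound. \qed

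\subsubsection{Part 1: the determinant inequality}
For $f$ Lipschitz on $X$ and $\phi$ real, put
\begin{equation}\label{J}
J_\lambda(\phi)=\int_X\Im\frac{\{\phi,f\}}{f-\lambda}\,d\mu .
\end{equation}
The integral converges absolutely if
\begin{equation}\label{vol}
\mu\{|f-\lambda|\le r\}\le Cr^2\qquad(r>0).
\end{equation}

\begin{proposition}\label{key}
Let $f$ be Lipschitz on $X$ and satisfy (\ref{vol}). Let $\phi\ge0$ be smooth with $J_\lambda(\phi)>0$. Then there are $\delta,c>0$ with the following property. Suppose that $\tau=\tau_N$ and $\eta=\eta_N$ satisfy
\begin{equation}\label{par}
\tau\ge\sqrt N,\qquad N^{-1/2}\le\eta\le\delta,\qquad N\eta^2\log(1/\eta)\le\delta\tau.
\end{equation}
Suppose also that $f_N$, $\overline{f_N}$ and some real $\phi'$ with $\norm{\phi-\phi'}_\infty\le\delta$ are $(\tau,\eta)$-admissible. Then, for large $N$, (\ref{mode}) holds with $U=\supp\phi$ and $\rho_N=c\tau$ on a subspace of dimension at least $cN^{n-1}$.
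\end{proposition}

In proving this we take $\lambda=0$. Let $\sigma_1\le\sigma_2\le\cdots$ be the singular values of $T$, and put
\begin{gather*}
S=T^*T+\eta^2,\qquad \tilde S=TT^*+\eta^2,\qquad R=R_\eta=S^{-1}T^*,\\
K=[T,R]=\eta^2(S^{-1}-\tilde S^{-1}).
\end{gather*}

\begin{lemma}\label{traces}
Let $f,\phi$ be as in the Proposition. There are $\eta_0,\kappa>0$ and $j_0=O(N^{n-1})$ such that, for large $N$ and $N^{-1/2}\le\eta\le\eta_0$,
\begin{gather}
\eta^2\tr S^{-1}+\sum_{j>j_0}\log\Big(1+\frac{\eta^2}{\sigma_j^2}\Big)\le CN^n\eta^2\log\frac1\eta,\label{t1}\\
\norm K_1\le CN^{n-1},\qquad \tr(T_\phi K)\ge2\kappa N^{n-1}.\label{t2}
\end{gather}
\end{lemma}

\begin{proof}
Let $r\ge N^{-1/2}$. A unit vector with $\norm{Tu}\le r$ has $\norm{fu}\le C_1r$, by (\ref{schur}). So at least half of its mass lies in $\{|f|\le2C_1r\}$. Sum over orthonormal singular vectors, and use $\Pi(x,x)\le CN^n$ and (\ref{vol}). We obtain
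\[
\#\{j:\sigma_j\le r\}\le C_2N^nr^2.
\]
With $j_0=C_2N^{n-1}$, it follows that $\sigma_j^2\ge cjN^{-n}$ for $j>j_0$, and that $\sigma_j^2+\eta^2\ge c(jN^{-n}+\eta^2)$ for all $j$. Comparison of sums with integrals over a bounded interval now gives (\ref{t1}), and also $\tr S^{-2}\le CN^n\eta^{-2}$. In the same way, for any $\eta_0\in[\eta,1/2]$,
\begin{equation}\label{RR}
\begin{split}
\norm{R_\eta-R_{\eta_0}}_1&\le\sum_j\frac{\eta_0^2}{(\sigma_j^2+\eta^2)^{1/2}(\sigma_j^2+\eta_0^2)}\\
&\le CN^n\int_0^\infty\frac{\eta_0^2\,ds}{\sqrt s\,(s+\eta_0^2)}=C\pi N^n\eta_0 .
\end{split}
\end{equation}
By (\ref{prod}), $[T,T^*]$ and $[T_\phi,T]$ are $O(1/N)$. Since $K=\eta^2S^{-1}[T,T^*]\tilde S^{-1}$, we get $\norm K_1\le CN^{-1}\eta^2\tr S^{-2}\le CN^{n-1}$.

Next, $\tr(T_\phi K)=\tr([T_\phi,T]R_\eta)$. By (\ref{RR}), replacing $R_\eta$ with $R_{\eta_0}$ changes this by at most $C\eta_0N^{n-1}$. For fixed $\eta_0$, (\ref{prod}) gives $R_{\eta_0}=T_{g_0}+O(1/N)$, where $g_0=\overline f/(|f|^2+\eta_0^2)$. For smooth $g$, (\ref{calc}) and (\ref{prod}) give
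\[
\tr([T_\phi,T]T_g)=\tr(T[T_g,T_\phi])
=\frac{N^{n-1}}{i(2\pi)^n}\Big(\int g\{\phi,f\}\,d\mu+o(1)\Big),
\]
because $\int f\{g,\phi\}\,d\mu=\int g\{\phi,f\}\,d\mu$. The equality of the two outer terms extends to continuous $g$ by uniform approximation, since $[T_\phi,T]=O(1/N)$. Apply it to $g_0$ and take real parts. As $\eta_0\to0$, $\Im\int g_0\{\phi,f\}\,d\mu$ tends to $J_0(\phi)>0$ by dominated convergence. A sufficiently small $\eta_0$ therefore gives (\ref{t2}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
No constant below depends on $\tau$ or $\eta$. Let $H$ and $P_t$ be as in (\ref{H}). If $\delta$ is small, Lemma \ref{conj}(2) and (\ref{t2}) give
\begin{equation}\label{HK}
\tr(HK)\ge\kappa N^{n-1}.
\end{equation}
Put $G=e^{-\tau H/2}$, $P=P_{\tau/2}=GTG^{-1}$, $E=P-T$, and
\[
Z=T^*T+\eta^2G^2 .
\]
The pseudomodes will be low eigenvectors of $Z$.

The matrices $M^*M$ and $MM^*$ have the same spectrum. Using this for $M=TG^{-1}$ and for $M=P$, together with $G\le1$, we find
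\[
\det Z=\det(PP^*+\eta^2G^2)\le\det(P^*P+\eta^2).
\]
For positive $M$ one has $\log\det M\le\tr(M-1)$. With $M=S^{-1/2}(P^*P+\eta^2)S^{-1/2}$, this gives
\begin{equation}\label{conc}
\log\frac{\det Z}{\det S}\le2\Re\tr(RE)+\tr(S^{-1}E^*E).
\end{equation}
By Lemma \ref{conj}(1), the last term is at most $C\eta^2\tr S^{-1}$. Since $E=-\int_0^{\tau/2}[H,P_t]\,dt$, cyclicity of the trace gives
\[
\tr(RE)=-\frac\tau2\tr(HK)+\int_0^{\tau/2}\tr\big([H,R](P_t-T)\big)\,dt .
\]
Leibniz's rule shows that
\[
[H,R]=\eta^2S^{-1}[H,T^*]\tilde S^{-1}-R[H,T]R.
\]
Moreover $\norm{\eta S^{-1}}_2^2+\norm R_2^2=\tr S^{-1}$. Hence $\norm{[H,R]}_1\le C(\eta/\tau)\tr S^{-1}$, and the integral is also $O(\eta^2\tr S^{-1})$. From (\ref{t1}), (\ref{par}), (\ref{HK}) and (\ref{conc}) we conclude that
\begin{equation}\label{gain}
\log\frac{\det S}{\det Z}\ge(\kappa-C\delta)\,\tau N^{n-1}.
\end{equation}

Let $z_1\le z_2\le\cdots$ be the eigenvalues of $Z$, and set $\ell_j=\log((\sigma_j^2+\eta^2)/z_j)$. Since $Z\ge T^*T$ and $Z\ge e^{-\tau\max\phi}S$,
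\[
\ell_j\le\log(1+\eta^2/\sigma_j^2),\qquad \ell_j\le\tau\max\phi .
\]
The first bound, with (\ref{t1}), (\ref{par}) and (\ref{gain}), gives $\sum_{j\le j_0}\ell_j\ge\frac12\kappa\tau N^{n-1}$ when $\delta$ is small. There are $O(N^{n-1})$ terms in this sum. The second bound therefore forces $\ell_j\ge c\tau$ for at least $cN^{n-1}$ indices. On the span of the corresponding eigenvectors of $Z$,
\[
\norm{Tu}^2+\eta^2\inner{G^2u}u\le Ce^{-c\tau}\norm u^2 .
\]
Finally, $(T_{e^{-\tau\phi}})^2\le W$ and the square root is operator monotone. So $G^2=W^{1/2}\ge T_{e^{-\tau\phi}}$, and $\inner{G^2u}u\ge\norm u^2_{L^2(X\setminus\supp\phi)}$. Since $\eta^{-2}\le N$ and $\tau\ge\sqrt N$, decreasing $c$ gives (\ref{mode}).
\end{proof}

\subsubsection{Part 1: the role of H\"ormander's condition}

\begin{lemma}\label{geom}
Let $f$ be Lipschitz on $X$.
\begin{enumerate}
\item For smooth real $\phi$, the push-forward of $-2\pi\phi B_f\,\mu$ by $f$ has Lebesgue density $\lambda\mapsto J_\lambda(\phi)$.
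\item Suppose that $B_f\le-b_0<0$ almost everywhere on an open set $\Omega$. Then $f_*(1_F\,\mu)$ has bounded density for each compact $F\subset\Omega$.
\item In the situation of (2), let $x_0\in\Omega$ and $\lambda=f(x_0)$. Every neighborhood of $x_0$ contains the support of a smooth $\phi\ge0$ with $J_\lambda(\phi)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $dA$ be the area form of $\bbC$. For real $\beta\in C_0^\infty(\bbC)$, the $1$-form $\gamma=\int\beta(\lambda)\,\Im\frac{dw}{w-\lambda}\,dA(\lambda)$ is smooth on $\bbC$, and $d\gamma=2\pi\beta\,dA$. The theorems of Fubini and Stokes give
\[
\int\beta(\lambda)J_\lambda(\phi)\,dA=\int_Xd\phi\wedge f^*\gamma\wedge\frac{\omega^{n-1}}{(n-1)!}=-2\pi\int_X\phi\,\beta(f)B_f\,d\mu .
\]
For Lipschitz $f$ the last step is justified by mollification.

(2) Write $\nu_F=f_*(1_F\,\mu)$. Apply (1) to some $\phi\ge1_F$ with compact support $F'\subset\Omega$. This gives $\nu_F\le Ck*\nu_{F'}$, where $k(w)=|w|^{-1}$ for $|w|\le2\norm f_\infty$ and $k=0$ elsewhere. Iterating, $\nu_F\le Ck*k*k*\nu_X$. Since $k\in L^{3/2}(\bbC)$, Young's inequality shows that $k*k*k$ is bounded.

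(3) Take $\lambda=0$. For $r$ small and $M$ large let
\[
\phi=\big(r-d(\cdot,x_0)-M|f|\big)_+ .
\]
By (2), $1/|f|$ is integrable near $\supp\phi$. Since $\Im(\{|f|,f\}/f)=B_f/|f|$,
\[
\Im\frac{\{\phi,f\}}f\ge\frac{Mb_0-C}{|f|}>0
\]
almost everywhere on the nonempty open set $\{\phi>0\}$. Elsewhere $d\phi=0$ almost everywhere. Thus $J_0(\phi)>0$. By dominated convergence this persists when $\phi$ is mollified.
\end{proof}

We can now prove Part 1. Take $\lambda=0$. Let $U_1\Subset U_2\Subset U_3\subset U$ be balls about $x_0$, so small that the hypotheses hold in a chart containing $\overline{U_3}$. Let $f^0$ be Lipschitz on $X$ and equal to $f$ on $U_3$. Put
\[
\tilde f=f^0-a\psi,\qquad \psi=\dist(\cdot,U_1),\qquad a\in\bbC.
\]
For small $a$ we have $B_{\tilde f}\le-b_0/2$ almost everywhere on $U_3$. By Lemma \ref{geom}(2), $\tilde f$ satisfies (\ref{vol}) on $U_2$. Outside $U_2$, the inequality $|\tilde f|\le r$ implies $|f^0/\psi-a|\le Cr$. A finite measure on $\bbC$ has finite upper density at Lebesgue-almost every point. So we can choose a small $a$ for which $\tilde f$ satisfies (\ref{vol}) on all of $X$.

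Replacing $f$ by $\tilde f$ changes $Tu$ by $O(\norm u_{L^2(X\setminus U_1)})$. It is therefore enough to prove the result for $\tilde f$ and $U_1$.

Choose $\phi$ supported in $U_1$ by Lemma \ref{geom}(3), and let $\delta,c$ be given by Proposition \ref{key}. Let $\phi'$ be a real smooth function which is within $\delta$ of $\phi$ and is a polynomial in the coordinates near $\supp\phi$. Proposition \ref{W} applies to $f_N$, $\overline{f_N}$ and $\phi'$. In cases (a) and (b), (\ref{par}) holds for large $N$, because $\eta=N^{-1/3}$. In case (c), $N\eta^2\log(1/\eta)=C\tau\eta\log(1/\eta)$ and $\eta\le C\alpha$, so (\ref{par}) holds for small $\alpha$ and large $N$. Proposition \ref{key} now gives all three statements. For (b), note that its constant $c$ does not depend on $\tau$. \qed

\subsubsection{Part 2}
Let $g\in C^1(X)$ agree with $f$ on a ball $U_0$ about $x_0$ where $B_f\ge b_0>0$. Approximate $g$ in $C^1$ by smooth functions. Then (\ref{calc}) and (\ref{prod}) give
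\[
[T_g^*,T_g]=2N^{-1}T_{B_g}+o(1/N).
\]
Let $U'\subset U_0$ be open, let $\chi\in C_0^\infty(U')$, and put $v=T_\chi u_N$. By (\ref{decay}), $v$ is $O(N^{-\infty})$ outside $U'$. Hence
\[
\norm{(T_g-\lambda)v}^2\ge\inner{[T_g^*,T_g]v}v\ge b_0N^{-1}\norm v^2-O(N^{-\infty}).
\]
On the other hand,
\[
(T_g-\lambda)v=T_\chi(T-\lambda)u_N+\big(T_\chi(T_g-T)+[T_g,T_\chi]\big)u_N .
\]
The operator in parentheses has norm $O(1/N)$, and its kernel is $O(N^{-\infty})$ off $U'\times U'$. The operator $[\Pi,\chi]$ has norm $O(N^{-1/2})$ and the same localization. Combining these facts,
\[
\norm{\chi u_N}\le CN^{-1/2}\norm{u_N}_{L^2(U')}+O(N^{-\infty}).
\]
Fix a smaller concentric ball $U$. Iterating over arbitrarily many balls nested between $U$ and $U_0$ proves the claim. \qed

\subsection{Proof of Theorem \ref{II}}

We use a local form of the Calder\'on--Fedosov trace formula for the index. Take $\lambda=0$ and let $\delta>0$ be small. After multiplying $f_N$ by a constant, both cases provide a disc $D\subset U$, an open collar $\Omega\subset U$ of $\partial D$, and $g\in C^\infty(X)$ such that
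\[
|g|\ge1\quad\text{and}\quad|f_N-g|\le\delta\quad\text{on }\Omega,
\]
with $g$ of winding number $-m$ on $\partial D$. In case (1), $D$ is a small disc about $x_0$ and $g$ is the linear part of $f$ there. In case (2), $g$ is a smooth approximation to $f$. Choose $\chi\in C_0^\infty(D\cup\Omega;[0,1])$ equal to $1$ on $D$. The closure $F$ of $\{0<\chi<1\}$ is a compact subset of $\Omega$.

For $0\le s\le1$ let $Q=Q_s=(1-s)T_g+sT$. Take orthonormal bases with $Qu_j=\sigma_jv_j$ and $Q^*v_j=\sigma_ju_j$. All estimates below are uniform in $s$.

Let $w=\exp(\sqrt N\dist(\cdot,X\setminus\Omega))$. Apply (\ref{schur}) to the identity
\[
gu=Qu+[g,\Pi]u-s\Pi((f_N-g)u),\qquad u\in\calH_N.
\]
Since $w=1$ off $\Omega$, we get
\[
\norm{wu}\le\norm{wQu}+(CN^{-1/2}+C_0\delta)\norm{wu}+C\norm u,
\]
where $C_0$ depends only on $X$ and $L$. We fix $\delta=1/(4C_0)$. Then $\norm{wu}\le2\norm{wQu}+C\norm u$, and the same holds for $Q^*$. Thus $\norm{wu_j}+\norm{wv_j}\le C$ whenever $\sigma_j\le1/4$.

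By (\ref{decay}), the kernels of $[T_\chi,Q]$, $[T_\chi,Q^*]$ and $T_\chi^2-T_\chi$ are exponentially small in $\sqrt N$ outside any fixed neighborhood of $F\times F$. Put $\gamma=e^{-c\sqrt N}$ with $c$ small. When $\sigma_j\le1/4$, these three operators then map $u_j$ and $v_j$ to vectors of norm $O(\gamma^3)$. Write $a_{jk}=\inner{T_\chi u_j}{u_k}$ and $b_{jk}=\inner{T_\chi v_j}{v_k}$. Adding and subtracting the matrix elements of the two commutators gives, for $\sigma_j\le1/4$,
\begin{equation}\label{ab}
(\sigma_j-\sigma_k)(a_{jk}+b_{jk})=O(\gamma^3),\qquad(\sigma_j+\sigma_k)(a_{jk}-b_{jk})=O(\gamma^3).
\end{equation}

Let $\beta\in C_0^\infty(-\frac1{16},\frac1{16})$ be real and equal to $1$ near $0$. The function
\[
\iota(s)=\tr\Big(T_\chi\big(\beta(Q^*Q)-\beta(QQ^*)\big)\Big)=\sum_j\beta(\sigma_j^2)(a_{jj}-b_{jj})
\]
is continuous in $s$. Since $\dim\calH_N=O(N)$, some subinterval of $[\gamma,2\gamma]$ of length $c\gamma/N$ contains no $\sigma_j$. Call $j$ \emph{low} if $\sigma_j$ lies below this subinterval, and let $a,b$ be the Hermitian matrices $(a_{jk}),(b_{jk})$ restricted to low indices. By (\ref{ab}),
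\[
\iota(s)=\tr a-\tr b+o(1),
\]
and $a_{jk},b_{jk}=O(N\gamma^2)$ when $j$ is low and $k$ is not. With the bound on $T_\chi^2-T_\chi$, this gives $a^2-a=O(\gamma)$ and $b^2-b=O(\gamma)$. So the eigenvalues of $a$ and $b$ are within $O(\gamma)$ of $\{0,1\}$, and $\iota(s)$ is within $o(1)$ of an integer. By continuity that integer does not depend on $s$.

At $s=0$ we have $\iota(0)=\tr([T_\chi,T_g]R)$, where $R=\tilde\beta(T_g^*T_g)T_g^*$ and $\tilde\beta(x)=(1-\beta(x))/x$. By (\ref{prod}) and polynomial approximation, $R$ is within $o(1)$ of the Toeplitz operator with symbol $\tilde\beta(|g|^2)\overline g$, which equals $1/g$ on $\Omega$. Now (\ref{calc}) and Stokes' theorem give
\[
\iota(0)\longrightarrow\frac1{2\pi i}\int_Xd\chi\wedge\frac{dg}g=-\frac1{2\pi i}\oint_{\partial D}\frac{dg}g=m .
\]
Since $b\ge0$, at $s=1$ the matrix $a$ has at least $m$ eigenvalues equal to $1-O(\gamma)$. On the corresponding subspace of the span of the low $u_j$, we have $\norm{Tu}\le2\gamma\norm u$ and $\int(1-\chi)|u|^2\,d\mu\le C\gamma\norm u^2$. This is (\ref{mode}). \qed

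\section{Examples}

\subsection{The torus}

Here we prove Theorem \ref{III}. It suffices to take $n=1$, since a symbol depending on the first factor of a product is quantized by $T_f\otimes1$.

\subsubsection{The matrices}
Let $X=\bbC/(\bbZ+i\bbZ)$ with $\omega=2\pi\,dx\wedge dy$. By \cite[\S4.2]{BU}, $\calH_N$ has an orthonormal basis of theta functions $\vartheta_j$, $j\in\bbZ/N\bbZ$, with
\[
T_{e^{2\pi ikx}}\vartheta_j=e^{-\pi k^2/2N}\vartheta_{j+k},\qquad
T_{e^{2\pi iky}}\vartheta_j=e^{-\pi k^2/2N}e^{-2\pi ikj/N}\vartheta_j .
\]
Let $a_k>0$, $k\ge1$, satisfy $\sum a_k=1$ and $\sum(k-1)a_k\le1/4$. For $\theta\in\bbR$ put
\begin{equation}\label{ex}
f_\theta(x,y)=1-\tfrac12\sin2\pi y-\sum_{k\ge1}a_ke^{2\pi ik(x+\theta)} .
\end{equation}
This function is $C^1$ and vanishes at $(-\theta,0)$. There $df_\theta=-\pi\,dy-2\pi i(\sum ka_k)\,dx$, so (\ref{hor}) holds.

Let $p=\sum a_ke^{-\pi k^2/2N}$, which tends to $1$. Put
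\[
p_k=p^{-1}a_ke^{-\pi k^2/2N},\qquad V_j=p^{-1}\big(\tfrac12e^{-\pi/2N}\sin(2\pi j/N)+1-p\big).
\]
For large $N$ we have $|V_j|<1$ and $p_1\ge1/2$. After a cyclic relabeling, $V_j<0$ for $0\le j\le m$ and $V_j\ge0$ for $m<j<N$. Define a shift on $\bbC^N$ by $(\Sigma_zu)_j=u_{j-1}$ for $j\ge1$ and $(\Sigma_zu)_0=zu_{N-1}$. A diagonal unitary matrix conjugates $p^{-1}T_{f_\theta}$ to
\[
M_z=V+1-\sum_{k\ge1}p_k\Sigma_z^k,\qquad z=e^{2\pi iN\theta},
\]
where $V$ is the diagonal matrix with entries $V_j$.

\subsubsection{The lower bound}

\begin{proposition}\label{low}
There is $\theta$ such that, for infinitely many $N$,
\[
\sigma_1(T_{f_\theta})\ge\frac cN\,\sup_{k\ge1}\Big(\frac{a_k}2\Big)^{N/k}e^{-3k}.
\]
\end{proposition}

\begin{proof}
We let $z$ range over the closed unit disc and reduce $M_z$ to a scalar holomorphic function, by a Grushin problem. Write $|\cdot|_1$ and $|\cdot|_\infty$ for the $\ell^1$ and $\ell^\infty$ norms on $\bbC^N$. We have
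\[
M_z=V+(1-\Sigma_z)Q_z,\qquad Q_z=1+\sum_{k\ge1}q_k\Sigma_z^k,\qquad q_k=\sum_{l>k}p_l .
\]
Since $\sum q_k\le1/3$ for large $N$, $Q_z^{-1}=1-G_z$ with $G_z$ of norm at most $1/2$ on $\ell^\infty$.

Suppose $M_zu=h$, and put $w=Q_zu$. The rows with $j\ge1$ read
\begin{align*}
(1+V_j)w_j&=w_{j-1}+V_j(G_zw)_j+h_j&&(j>m),\\
w_{j-1}&=(1-|V_j|)w_j+|V_j|(G_zw)_j-h_j&&(1\le j\le m).
\end{align*}
Induction outward from $m$ gives $|w|_\infty\le\max(|w_m|,\frac12|w|_\infty)+\sum_{j\ge1}|h_j|$. Hence
\begin{equation}\label{max}
|w|_\infty\le|w_m|+2\sum_{j\ge1}|h_j| .
\end{equation}
In particular the map $u\mapsto(w_m,h_1,\dots,h_{N-1})$ is invertible. So there are unique $u(z)$ and $E(z)$, holomorphic in the disc and continuous on its closure, with
\begin{equation}\label{gr}
M_zu(z)=E(z)e_0,\qquad(Q_zu(z))_m=1 ,
\end{equation}
where $e_0$ is the first basis vector. By (\ref{max}), $|u(z)|_\infty\le3/2$, $|u_m(z)-1|\le1/2$ and $|E(z)|\le C$.

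Any vector $v$ can be written as $v=\xi u(z)+v'$ with $(Q_zv')_m=0$. By (\ref{max}), $|v'|_\infty\le3|M_zv|_1$. Row $0$ then gives $|\xi E(z)|\le C|M_zv|_1$. Thus $|E(z)|\,|v|_\infty\le C|M_zv|_1$, and so
\begin{equation}\label{sE}
\sigma_1(M_z)\ge c|E(z)|/N .
\end{equation}

Next we bound $E'(0)$ from below, using positivity. The matrix $M_0$ is lower triangular, with positive diagonal and nonpositive entries elsewhere. So $M_0^{-1}$ has nonnegative entries. The same is true of $Q_0$, of $\dot Q=\partial_zQ_z|_{z=0}$, and of $\Gamma=-\partial_zM_z|_{z=0}$. By (\ref{gr}), $E(0)(Q_0M_0^{-1}e_0)_m=1$. Both factors are therefore positive, and $u=u(0)$ has nonnegative entries. Differentiating (\ref{gr}) at $0$,
\begin{align*}
0&=\big(Q_0M_0^{-1}(E'(0)e_0+\Gamma u)+\dot Qu\big)_m\\
&\ge\big(E'(0)+(\Gamma u)_0\big)(Q_0M_0^{-1}e_0)_m .
\end{align*}
Hence $|E'(0)|\ge(\Gamma u)_0\ge p_1u_{N-1}$.

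Row $j$ of $M_0u=E(0)e_0$ gives $u_j\ge\frac12p_ku_{j-k}$ for $1\le k\le j$. We can pass from $m$ to $N-1$ in at most $N/k$ steps of length $k$ and fewer than $k$ steps of length $1$. Since $u_m\ge1/2$ and $\pi/2+\log4<3$, for every $k$ we obtain
\[
|E'(0)|\ge\tfrac14(p_k/2)^{N/k}4^{-k}\ge\tfrac14(a_k/2)^{N/k}e^{-3k}.
\]

By Cauchy's inequality, the open set
\[
O_N=\{\theta:|E(e^{2\pi iN\theta})|>|E'(0)|/2\}
\]
is nonempty. It is $1/N$-periodic, so $\bigcup_{N\ge N_0}O_N$ is dense for each large $N_0$. By Baire's theorem some $\theta$ lies in infinitely many $O_N$. Now apply (\ref{sE}).
\end{proof}

\subsubsection{Proof of Theorem \ref{III}}
We prescribe $a_k$ for $k\ge2$, with a small constant $c$, and determine $a_1$ from $\sum a_k=1$. Proposition \ref{low} gives, for infinitely many $N$ and all $k$,
\[
-\log\sigma_1(T_{f_\theta})\le\frac Nk\log\frac2{a_k}+3k+C\log N .
\]
For (a), take $a_k=ck^{-l-2}$ and $k=\lceil\sqrt{N\log N}\rceil$. For (b), take the same $k$ and $a_k=ck^{-\nu_k}$, where $\nu_k=3+\inf_{j\ge k}\sqrt{A_j}$. Then $f_\theta$ is smooth, and the right side is $O(\sqrt{A_N}\sqrt{N\log N})$. For (c), take $a_k=c\exp(-k^{1/s})$ and $k=\lceil N^{s/(2s-1)}\rceil$. \qed

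\subsection{The sphere}\label{sphere}

Let $x_1,x_2,x_3$ be the coordinate functions on the sphere, and let $f=\cosh(t)x_3+i\sinh(t)x_1$ with $t\ne0$. The image of $f$ is a filled ellipse. Borthwick and Uribe show that $\sigma_1(T_f-\lambda)\ge cN^{-2/3}$ for $\lambda$ on its boundary \cite[Theorem 1.2 and \S4.3.1]{BU}. So the exponent in Part 0 cannot be improved. Their upper bound at these points is $CN^{-1/2}$, and Part 0 shows that the true order is $N^{-2/3}$.

\section{Final Remarks}

\subsection{Almost every point}

For a Lipschitz symbol, $B_f$ may take both signs in every open set. The pointwise condition (\ref{hor}) still suffices outside a null set.

\begin{proposition}
Let $f$ be Lipschitz on $X$. The conclusion of Theorem \ref{I}, Part 1(a), holds at almost every $x_0$ with $B_f(x_0)<0$. Consequently, for almost every $x_0$ with $B_f(x_0)\ne0$ there is $c>0$ such that $\sigma_1(T-f(x_0))\le e^{-c\sqrt{N\log N}}$ for large $N$.
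\end{proposition}

\begin{proof}
Let $U$ belong to a countable base of the topology. Let $\mathcal D$ be a countable, uniformly dense set of nonnegative functions in $C_0^\infty(U)$. Let $E_U$ be the set of $\lambda$ for which either (\ref{vol}) fails, or $J_\lambda(\phi)\le0$ for all $\phi\in\mathcal D$. The first alternative occurs only on a Lebesgue null set, because $f_*\mu$ is finite. By Lemma \ref{geom}(1),
\[
\int_{f^{-1}(E_U)}\phi B_f\,d\mu\ge0\qquad(\phi\in\mathcal D).
\]
So $B_f\ge0$ almost everywhere on $U\cap f^{-1}(E_U)$. Hence almost every $x_0$ with $B_f(x_0)<0$ has $f(x_0)\notin E_U$ for all $U\ni x_0$, and Propositions \ref{key} and \ref{W}(a) apply. For $B_f(x_0)>0$, use the adjoint.
\end{proof}

\subsection{Uniformly small perturbations}

The winding number hypothesis in Theorem \ref{II} is stable under small uniform perturbations of a continuous symbol. For $n\ge2$, the existence of localized pseudomodes has no such stability. We adapt an example familiar from $C^0$ symplectic geometry (see \cite{EP}). In a small Darboux chart with $\{q_j,p_j\}=1$, let
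\[
f=q_1-ip_1+\varepsilon\sqrt{2+q_2}\;e^{4ip_2/\varepsilon^2}.
\]
This is within $O(\varepsilon)$ of $q_1-ip_1$, whose bracket is $-1$, and yet $B_f=1$. By Part 2, no $O(N^{-\infty})$ pseudomode has microsupport in the chart. We do not settle whether differentiability at a single point, together with (\ref{hor}), suffices when $n\ge2$.

\appendix
\section{Weighted estimates for regular symbols}

We prove cases (b) and (c) of Proposition \ref{W}. The method is the contour deformation of analytic microlocal analysis; see \cite{HLSZ} for a Gevrey version on Bargmann space.

We need the form of the Bergman kernel near the diagonal \cite{BBS,Ch}. In a holomorphic chart and frame, and for each $M$, the kernel of $\Pi$ with respect to $e^{-N\Phi}\mu$ is
\begin{equation}\label{near}
N^ne^{N\Psi(x,\overline y)}a_N(x,\overline y)+O(N^{-M})\,e^{N(\Phi(x)+\Phi(y))/2}.
\end{equation}
Here $\Psi$ is smooth, $\Psi(x,\overline x)=\Phi(x)$, and $\overline\partial\Psi$ vanishes to infinite order at the points $(x,\overline x)$. The amplitude $a_N$ is bounded in $C^\infty$. If $\omega$ is analytic, then $\Psi$ and $a_N$ can be taken holomorphic and uniformly bounded on a fixed neighborhood of those points, with $O(e^{-cN})$ in place of $O(N^{-M})$ \cite{D1,RSV}.

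Write $g=g_N$, and put
\[
r=\Lambda\tau/N,\qquad \nu=\tau^2/N\ge\log N.
\]
The large constant $\Lambda$ is chosen first, depending only on $X$, $L$ and $\phi$. Then $M$ is chosen large in case (b), or $\alpha$ small in case (c). For $u\in\calH_N$,
\begin{equation}\label{int}
(T_gu-gu)(x)=\int\Pi(x,y)\,(g(y)-g(x))\,u(y)\,d\mu(y).
\end{equation}
Say that a term has \emph{weighted kernel} $k$ if its Hermitian length at $x$, times $e^{-t\phi(x)}$, is at most $\int k(x,y)e^{-t\phi(y)}|u(y)|\,d\mu(y)$. Call it \emph{negligible} if $k=O(1/N)$. We show that, up to negligible terms, (\ref{int}) has weighted kernel
\begin{equation}\label{goal}
CN^ne^{-cNd(x,y)^2}\big(d(x,y)+\tau/N\big),
\end{equation}
uniformly for $0\le t\le\tau$. Schur's test then gives (\ref{adm}) with $\eta=C\tau/N$, which proves both cases.

\medskip\noindent{\em Localization.}
Work in one of finitely many charts. Insert in (\ref{int}) the factor $\chi((y-x)/r)$, where $\chi$ is smooth, supported in the unit ball, and equal to $1$ on the ball of radius $1/2$. By (\ref{decay}), the discarded part has weighted kernel $CN^ne^{-c\Lambda^2\nu}$ for large $\Lambda$, so it is negligible. If $x\notin\supp\phi$, then $|\phi(y)-\phi(x)|\le Cd(x,y)^2$. Since $\tau/N$ is small, (\ref{goal}) then follows directly from (\ref{decay}). From now on $x\in\supp\phi$.

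\medskip\noindent{\em Reduction to holomorphic data.}
We claim that, up to negligible terms, the localized integral is $I(0)$, where in the local frame
\[
I(\zeta)=N^n\int\chi\Big(\frac{y-x}r\Big)e^{N(\Psi(x,\overline y+\zeta)-\Psi(y,\overline y+\zeta))}q(y,\overline y+\zeta)\,u(y)\,dy .
\]
Here $dy$ is Lebesgue measure, and $\Psi$ and $q$, which may depend on $x$, are holomorphic on the ball of radius $4r$ about $(x,\overline x)$. The function $\Psi$ has bounded derivatives up to order three and the same $2$-jet at $(x,\overline x)$ as before. The function $q$ has bounded gradient, and $q(x,\overline x)=0$.

To see this, note that the weight changes by a factor of at most $e^{C\Lambda\nu}$ on the support of the cutoff. The amplitude to be represented by $q$ is $a_N(x,\overline y)(g(y)-g(x))\,d\mu/dy$.

In case (b), replace $\Psi$ and this amplitude by their Taylor polynomials of degree $M$ at $(x,\overline x)$. Together with the remainder in (\ref{near}), the error has weighted kernel $C_MN^{C\Lambda A^2}(N^{n+1}r^M+N^{-M})$. This is negligible for large $M$.

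In case (c), the remainder in (\ref{near}) contributes $Ce^{-cN+C\Lambda\nu}$, which is negligible for small $\alpha$. If $s=1$, nothing more is needed. If $s>1$, multiply $g$ by a $G^s$ cutoff equal to $1$ near $x$; finitely many such cutoffs suffice. Then $|\hat g(\xi)|\le Ce^{-c|\xi|^{1/s}}$. Discard the frequencies $|\xi|>\Xi$, where $\Xi^{1-1/s}=c'/r$ and $c'$ is small. The resulting entire function has bounded gradient within distance $4r$ of the real domain. It differs from $g$ near $x$ by at most
\[
C\exp\big(-cr^{-1/(s-1)}\big)=C\exp\big(-c(\Lambda\alpha)^{-1/(s-1)}N^{1/(2s-1)}\big).
\]
Since $\nu=\alpha^2N^{1/(2s-1)}$, this error is negligible for small $\alpha$. The claim follows.

\medskip\noindent{\em Shifting the contour.}
Let $\Theta(\zeta)=\partial_1\Psi(x,\overline x+\zeta)-\partial_1\Psi(x,\overline x)$, where $\partial_1$ is the gradient in the first $n$ variables. For $|y-x|\le r$ and $|\zeta|\le r$,
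\begin{multline}\label{phase}
\Re\big(\Psi(x,\overline y+\zeta)-\Psi(y,\overline y+\zeta)\big)+\tfrac12\big(\Phi(y)-\Phi(x)\big)\\
\le\Re\big((x-y)\cdot\Theta(\zeta)\big)-c|x-y|^2 .
\end{multline}
Indeed, at $\zeta=0$ the left side is minus half the Levi form of $\Phi$ evaluated on $y-x$, plus $O(|x-y|^3)$. Its change between $0$ and $\zeta$ is $\Re((x-y)\cdot\Theta(\zeta))+O(|\zeta||x-y|^2)$.

The derivative $\Theta'(0)$ is the Levi matrix, which is invertible. So we can solve
\[
\Theta(\zeta_0)=\frac{2t}N\,\partial\phi(x),\qquad|\zeta_0|\le C\tau/N\le r,
\]
with $C$ independent of $\Lambda$. The exponent contributed by the weight is
\[
t(\phi(y)-\phi(x))=-N\Re\big((x-y)\cdot\Theta(\zeta_0)\big)+O(\tau|x-y|^2).
\]
At $\zeta=\zeta_0$ its linear term cancels the one coming from (\ref{phase}). Also $|q(y,\overline y+\zeta_0)|\le C(|x-y|+\tau/N)$. Thus $I(\zeta_0)$ has weighted kernel (\ref{goal}).

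It remains to compare $I(\zeta_0)$ with $I(0)$. On the exponential and on $q$, differentiation of $I(\sigma\zeta_0)$ in $\sigma\in[0,1]$ acts as $\zeta_0\cdot\partial_{\overline y}$. Since $u$ is holomorphic, integration by parts moves this derivative onto the cutoff. The resulting integrand is supported in $r/2\le|y-x|\le r$. By (\ref{phase}), it has weighted kernel
\[
CN^ne^{-cNr^2+C\tau r}=CN^ne^{-(c\Lambda^2-C\Lambda)\nu}.
\]
So $I(\zeta_0)-I(0)$ is negligible for large $\Lambda$. \qed

\end{document}
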